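\documentclass[12pt]{article}
\usepackage{amssymb,amsfonts,amsthm,amsmath}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ov}{\overline}
\newcommand{\pa}{\partial}
\newcommand{\Om}{\Omega}
\newcommand{\lb}{\lambda}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\title{Non-negative Functions and the Prescribed Curvature Problem on Open Surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We show that every open Riemannian surface carries a smooth non-negative function which is not the
Gaussian curvature of any pointwise conformal metric. In particular, there is a smooth $K\geq0$ for which
$\Delta u+Ke^{2u}=0$ has no solution on $\R^2$, and $K$ can be kept below any given superpolynomial rate of
growth. No condition at infinity is imposed on the solutions.
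\end{abstract}

\section{Introduction}

Let $\Sigma$ be an open surface, that is, a connected non-compact surface without boundary, and let $g_0$ be
a metric on it with Gaussian curvature $K_0$. The Berger--Nirenberg problem \cite{HT,KR} asks which
functions $K$ are curvatures of metrics $e^{2u}g_0$. These are the functions for which
\begin{equation}\label{curv}
\Delta u+Ke^{2u}=K_0
\end{equation}
has a solution on $\Sigma$. The basic case is the Euclidean plane, where one looks for entire solutions of
\begin{equation}\label{plane}
\Delta u+K(x)e^{2u}=0,\qquad x\in\R^2.
\end{equation}

For $K\leq0$ obstructions have been known for a long time. There is no solution of \eqref{plane} when $K$ is
a negative constant \cite{Ah,Os}, nor when $K\leq0$ and $K\leq-c|x|^{-2}$ near infinity \cite{Sa}.
Solutions for $K$ with faster decay were found and classified by Ni and by Cheng and Ni \cite{Ni,CN}. For
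non-positive curvature on the disc we refer to \cite{KR}.

For $K\geq0$ the known results go in the direction of existence. McOwen \cite{Mc}, Aviles \cite{Av} and
Cheng and Lin \cite{CL1,CL2} solve \eqref{plane} when $K$ is controlled at infinity by suitable powers of
$|x|$. Chanillo and Kiessling \cite{CK} solve it for bounded $K$ under integrability conditions on
$Ke^{2H}$, with $H$ harmonic, and Hulin and Troyanov \cite{HT} give existence theorems on other open
surfaces of finite type. Wu \cite{Wu} proved that every continuous radial $K\geq0$ admits a solution of
\eqref{plane}, however fast it grows. Moreover, if the conformal structure is not fixed then every smooth
function on $\R^2$ is a curvature, by a theorem of Kazdan and Warner \cite{KW2}.

These works leave open whether the sign condition $K\geq0$ is by itself sufficient. Identities of Pohozaev
or Kazdan--Warner type \cite{Po,KW1} exclude solutions with a prescribed behaviour at infinity, but they do
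not exclude all solutions. For instance $K=e^{2x_1}$ is monotone in one direction, and yet \eqref{plane} is
solved by subtracting $x_1$ from a solution for $K=1$. A non-existence proof has to allow for arbitrary
harmonic terms and for infinite total curvature. We know of no earlier example, on any open surface, of a
smooth $K\geq0$ for which \eqref{curv} is unsolvable.

We prove that the sign condition is not sufficient on any open surface. There is always a smooth $K\geq0$
for which \eqref{curv} has no solution, and it can be prescribed freely on a compact set. On the plane $K$ can
be taken with growth only slightly faster than polynomial, so the radial symmetry in Wu's theorem cannot be
dropped even for such functions. The main tool is a function on an annulus, which we call a \emph{barrier},
supported on a sequence of thin broken circles that accumulate on a circle. Its support resembles the
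labyrinth of Jorge and Xavier \cite{JX}, though it serves another purpose. Barriers allow us to bound a
solution on a large domain in terms of its size on a small one, and the bound is not affected by a bump of
arbitrary height placed between two barriers. Sufficiently tall bumps then exclude every solution.

The paper is arranged as follows. Section 2 fixes notation and gathers some elementary local estimates.
In section 3 we construct the barrier and prove its two properties, Lemmas \ref{growth} and \ref{uc}. In
section 4 we combine barriers and bumps to obtain the non-existence results, Theorems \ref{thm-surface} and
\ref{thm-plane}.

\section{Basics on Superharmonic Functions}

We work with smooth solutions of
\begin{equation}\label{eqk}
-\Delta u=ke^{2u},\qquad k\ \text{smooth},\quad k\geq0,
\end{equation}
in flat coordinates. Such a $u$ is superharmonic. We denote by $\mu$ the measure with density $ke^{2u}$, and
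call $\mu(A)$ the \emph{mass} of the set $A$. The letter $C$ stands for positive constants which may change
from line to line. They are absolute unless a dependence is indicated.

\subsection{Integrals over Circles}

On the cylinder $\R\times(\R/2\pi\Z)$ we use coordinates $\zeta=(t,\theta)$, and we put
$Z(t',t'')=\{t'<t<t''\}$. Discs $B(\zeta,r)$ with $r\leq1$ are identified with planar discs. Given $u$ we set
\begin{equation*}
\ov u(t)=\int_0^{2\pi}u(t,\theta)\,d\theta,\qquad P(t)=\int_0^{2\pi}u^+(t,\theta)\,d\theta,\qquad
E(t)=\int_0^{2\pi}|u(t,\theta)|\,d\theta,
\end{equation*}
so that $E=2P-\ov u$. If $u$ is superharmonic then $u^-$ is subharmonic. Hence $\ov u$ is concave and
$E-\ov u$ is convex. On an interval over which $u$ is harmonic, $\ov u$ is affine and both $P$ and $E$ are
convex.

We also use the fact that a sequence of superharmonic functions which is bounded in $L^1_{\rm loc}$ has a
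subsequence converging in $L^1_{\rm loc}$ to a superharmonic function \cite[Theorem 4.1.9]{Ho}.

\subsection{Estimates on a Disc}

In the next two lemmas $u$ is an integrable solution of \eqref{eqk} on $B_{2r}=B(0,2r)\subset\R^2$, and
\begin{equation*}
S=r^{-2}\int_{B_{2r}}|u|.
\end{equation*}
On $B_{3r/2}$ we write $u=p+h$, where $h$ is harmonic and
\begin{equation*}
p(x)=\frac1{2\pi}\int_{B_{3r/2}}\ln\frac r{|x-y|}\,d\mu(y).
\end{equation*}

\begin{lem}\label{local}
(a) We have $\mu(B_{3r/2})\leq CS$, and $|\nabla h|\leq CS/r$ on $B_r$.\\
(b) If $I\subset B_{r/2}$ is a segment and $\xi$ is a vector with $|\xi|\leq r/2$, then
\begin{equation*}
\int_I|u(x+\xi)-u(x)|\,ds(x)\leq C(r|\xi|)^{1/2}S.
\end{equation*}
\end{lem}
\begin{proof}
Testing \eqref{eqk} against a cut-off function gives the bound on the mass. It follows that $p$, and hence $h$,
has $L^1$ norm at most $Cr^2S$ on $B_{3r/2}$. The interior estimate for harmonic functions completes (a).

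In (b) the contribution of $h$ is at most $C|\xi|S$. As for $p$, the inequality $\ln(1+s)\leq s^{1/2}$ gives
\begin{equation*}
\left|\ln\frac{|x+\xi-y|}{|x-y|}\right|\leq|\xi|^{1/2}\left(|x-y|^{-1/2}+|x+\xi-y|^{-1/2}\right).
\end{equation*}
The integral of the right side over $x\in I$ is at most $C(r|\xi|)^{1/2}$ for every $y$. We integrate in
$d\mu(y)$ and use (a).
\end{proof}

The first two parts of the next lemma come from the Pohozaev identity \cite{Po,KW1}. We write it with the
symmetrized kernel that is customary for the vorticity equation \cite{Sc}.

\begin{lem}\label{poho}
(a) If $Y$ is a Lipschitz vector field supported in $B_r$, then
\begin{equation*}
\left|\int(Y\cdot\nabla k)\,e^{2u}\right|\leq C\,{\rm Lip}(Y)\,(S+S^2).
\end{equation*}
(b) If $k$ is a non-increasing function of $|x|$ on $B_{2r}$ and vanishes outside $B_w$, where $w<r$, then
$\mu(B_w)\leq4\pi+C(w/r)S$.\\
(c) If $0<s\leq\rho\leq2r$ and $k\geq c>0$ on $B_s$, then
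\begin{equation*}
\frac1{\pi\rho^2}\int_{B_\rho}u\leq\frac12\ln\frac{\mu(B_s)}{\pi s^2c}.
\end{equation*}
\end{lem}
\begin{proof}
The integral of ${\rm div}(ke^{2u}Y)$ vanishes. Expanding it and symmetrizing the term with $\nabla p$ we get
\begin{equation*}\begin{aligned}
\int(Y\cdot\nabla k)\,e^{2u}=&-\int({\rm div}\,Y+2\,Y\cdot\nabla h)\,d\mu\\
&+\frac1{2\pi}\iint\frac{(Y(x)-Y(y))\cdot(x-y)}{|x-y|^2}\,d\mu(x)\,d\mu(y),
\end{aligned}\end{equation*}
all integrals being over $B_{3r/2}$. Since $|Y|\leq2r\,{\rm Lip}(Y)$, part (a) follows from Lemma \ref{local}.

For (b) take $Y(x)=x$ near $\ov{B_w}$ and let $\sigma=\mu(B_w)$. The left side is then non-positive, so
$\sigma^2/2\pi\leq2\sigma+2\sigma w\sup_{B_r}|\nabla h|$, and we use Lemma \ref{local} again.

Finally, the mean of a superharmonic function over $B_\rho$ does not exceed its mean over $B_s$. Part (c)
is therefore Jensen's inequality on $B_s$.
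\end{proof}

\section{A Barrier on the Cylinder}

Fix $0<a\leq1$. For large integers $j$ we define
\begin{equation*}
t_j=-\frac1j,\quad\delta_j=t_{j+1}-t_j,\quad n_j=\left\lfloor\exp\big(e^{\sqrt j}\big)\right\rfloor,\quad
\ell_j=\frac\pi{n_j},\quad w_j=n_j^{-6}.
\end{equation*}
Thus $1/\delta_j=j(j+1)$. Since $\ln(n_{j+1}/n_j)$ is asymptotic to $e^{\sqrt j}/(2\sqrt j)$, we have for all
large $j$
\begin{equation}\label{nj}
e^{j^3}\leq\frac{n_{j+1}}{n_j}\leq n_{j-1}^{1/100},\qquad 100\,w_j\leq\ell_j\leq\frac{\delta_j}{100}.
\end{equation}
In particular $n_j\geq e^{100j^3}$.

Let $\beta:[0,\infty)\to[0,1]$ be smooth and non-increasing, with $\beta=1$ on $[0,\frac12]$ and $\beta=0$ on
$[1,\infty)$. Let $V(\theta)=(\sin\theta)^{-1/2}$ for $0<\theta<\pi$. The strip $t_j\leq t\leq t_j+2w_j$
will be called the $j$-th \emph{wall}. On its middle circle we mark the points
\begin{equation*}
q_{j,i}=\left(t_j+w_j,\ (i-\tfrac12)\ell_j\right),\qquad1\leq i\leq2n_j.
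\end{equation*}
We define a function supported in this wall by
\begin{equation}\label{kappaj}
\kappa_j(\zeta)=\left\{\begin{aligned}
&\beta\left(\frac{|t-t_j-w_j|}{w_j}\right)e^{-n_j^2V(\theta)}&&\text{if}\ 0<\theta<\pi,\\
&e^{-n_j^2}\sum_{i=n_j+1}^{2n_j}\beta\left(\frac{|\zeta-q_{j,i}|}{w_j}\right)&&\text{if}\ \pi\leq\theta\leq2\pi.
\end{aligned}\right.
\end{equation}
So one half of the wall carries an \emph{arc} and the other half carries $n_j$ \emph{dots}. The function
$\kappa_j$ is smooth, and its $C^q$ norm is at most $C(q)\,n_j^{6q}e^{-n_j^2/2}$. The \emph{barrier} is
\begin{equation*}
\kappa=\sum_{j\geq j_0}\kappa_j.
\end{equation*}
Here $j_0=j_0(a)$ is chosen so that $t_{j_0-1}>-a/2$ and so that $j_0$ exceeds a large absolute constant, which
is determined by \eqref{nj} and by the proofs of the next two lemmas. Then $\kappa$ is smooth,
$0\leq\kappa\leq1$, and $\kappa$ is supported in $t_{j_0}\leq t\leq0$.

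Throughout this section $u$ is a smooth solution of
\begin{equation}\label{eqbar}
-\Delta u=\kappa e^{2u}\qquad\text{on}\ Z(-a,a),
\end{equation}
and we put
\begin{equation*}
G_j=\max\,\{E(t)\,|\,-3a/4\leq t\leq t_j\},\qquad j\geq j_0.
\end{equation*}
The first property of the barrier is that $u$ is controlled on compact subsets of $Z(-a,0)$ by its size near
the left end.

\begin{lem}\label{growth}
(a) $E(t_{j_0})\leq C(a)+\frac12G_{j_0}+|\ov u(t_{j_0})|$.\\
(b) If $\int_{Z(-a,-a/2)}|u|\leq M$, then $G_j\leq C(a)(1+M)\,n_j^3$ for all $j\geq j_0$.
\end{lem}

We deduce this from three estimates at a single wall. Let $\sigma_j$ be the total mass of the dots of
the $j$-th wall, and let $P_j$ be the maximum of $P(t)$ for $t_j\leq t\leq t_j+2w_j$.

\begin{lem}\label{wall}
For $j\geq j_0$, and with constants independent of $a$ and $j_0$,
\begin{align}
\sigma_j&\leq4\pi n_j+Cn_j^{-4}G_{j+1},\label{w1}\\
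P_j&\leq Cn_j^2+n_j^{-1/3}G_{j+1},\label{w2}\\
G_{j+1}&\leq e^{Cj^2}\left(G_j+P_j+P_{j+1}+\sigma_j\right).\label{w3}
\end{align}
\end{lem}
\begin{proof}
We drop the index $j$ from $\delta_j,n_j,\ell_j,w_j,q_{j,i}$, and write $G=G_{j+1}$.

The discs $B(q_i,\ell/2)$, $n<i\leq2n$, are disjoint and lie in $Z(t_j-\ell,t_j+\ell)$. Each one meets the
support of $\kappa$ only in its own dot. Lemma \ref{poho}(b) with $r=\ell/4$ gives
\begin{equation*}
\sigma_j\leq4\pi n+Cw\ell^{-3}\int_{Z(t_j-\ell,t_j+\ell)}|u|\leq4\pi n+Cw\ell^{-2}G,
\end{equation*}
which is \eqref{w1}.

We turn to \eqref{w2}. Lemma \ref{local} applies with $r=\delta/4$ around each point of the circle
$t=t_j$, and there $S\leq CG/\delta$. Part (a) of that lemma gives $\mu(B(q_i,w/2))\leq CG/\delta$. Part (b),
summed over $C/\delta$ segments, gives
\begin{equation}\label{transl}
\int_0^{2\pi}|u((t,\theta)+\xi)-u(t,\theta)|\,d\theta\leq C\delta^{-3/2}\ell^{1/2}G\leq Cj^3n^{-1/2}G
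\end{equation}
for $t_j\leq t\leq t_j+2w$ and $|\xi|\leq2\ell$.

For $i\leq n$ let $V_i$ be the supremum of $V(\theta)$ on $B(q_i,w/2)$, and for $i>n$ let $V_i=1$. Then
$\kappa\geq e^{-n^2V_i}$ on $B(q_i,w/2)$. For $i\leq n$ we have
$1\leq V_i\leq C(\ell\min\{i,n+1-i\})^{-1/2}$, and so $\ell\sum_{i=1}^{2n}V_i\leq C$. By Lemma \ref{poho}(c)
the mean $c_i$ of $u$ over $B(q_i,\ell)$ satisfies
\begin{equation*}
c_i\leq\frac12n^2V_i+\frac12\ln\frac{Cn}{\delta w^2}+\frac12\ln\frac Gn\leq n^2V_i+\frac Gn.
\end{equation*}
If $\zeta=(t,\theta)$ lies in the wall and $(i-1)\ell\leq\theta\leq i\ell$, then
$B(q_i,\ell)\subset B(\zeta,2\ell)$. Comparing $u(\zeta)$ with $c_i$ we find
\begin{equation*}
u^+(\zeta)\leq n^2V_i+\frac Gn+\frac1{\pi\ell^2}\int_{|\xi|\leq2\ell}|u(\zeta+\xi)-u(\zeta)|\,d\xi.
\end{equation*}
We integrate in $\theta$ and use \eqref{transl}. The result is $P(t)\leq Cn^2+Cj^3n^{-1/2}G$, which implies
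\eqref{w2} because $j$ is large.

It remains to prove \eqref{w3}. Put $X=G_j+P_j+P_{j+1}+\sigma_j$. In the gap $t_j+2w\leq t\leq t_{j+1}$
between two walls $u$ is harmonic, so $P$ is convex there. Consequently
\begin{equation}\label{PX}
P(t)\leq X\qquad\text{for}\ t_j-\delta/2\leq t\leq t_{j+1}.
\end{equation}
As $E=2P-\ov u$, we only need a lower bound for $\ov u$. Let $s=t_j+\delta/2$. We first look for one
point of the circle $t=s$ at which $u$ is bounded below.

Let $\chi(\theta)=\sin^2\theta$ on $[\pi,2\pi]$ and $\chi=0$ on $[0,\pi]$. This is a $C^{1,1}$ function on
the circle, and $\chi''+4\chi$ equals $2$ on $(\pi,2\pi)$ and $0$ on $(0,\pi)$. Hence
$f(t)=\int_0^{2\pi}\chi u\,d\theta$ satisfies
\begin{equation*}
f''-4f=-2\int_\pi^{2\pi}u\,d\theta-\int_\pi^{2\pi}\chi\kappa e^{2u}\,d\theta
\geq-2P(t)-\int_\pi^{2\pi}\kappa e^{2u}\,d\theta.
\end{equation*}
The interval $[t_j-\delta/2,s]$ meets only the $j$-th wall, so the last term has integral $\sigma_j$
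over it. By the mean value theorem there is $t'\in(t_j-\delta/2,t_j)$ with $|f'(t')|\leq4G_j/\delta$, and
also $|f(t')|\leq G_j$. Since $s-t'\leq\delta$, we obtain
\begin{equation*}\begin{aligned}
f(s)=\ &f(t')\cosh2(s-t')+\tfrac12f'(t')\sinh2(s-t')\\
&+\tfrac12\int_{t'}^s(f''-4f)(t)\sinh2(s-t)\,dt\ \geq\ -CX.
\end{aligned}\end{equation*}
Thus $u\geq-CX$ at some point of the circle $t=s$.

Discs of radius $\delta/8$ centered in $Z(s-\delta/4,s+\delta/4)$ lie in the gap. By \eqref{PX} and the mean
value property, $u\leq C_1X/\delta$ on this cylinder, with $C_1$ absolute. We apply Harnack's inequality to
the non-negative harmonic function $C_1X/\delta-u$ along a chain of $C/\delta$ discs covering the circle
$t=s$. It yields $u\geq-e^{C/\delta}X$ on the whole circle, and therefore $\ov u(s)\geq-e^{C/\delta}X$.

A bound of the same form holds on $[t_j,s]$, because $\ov u$ is concave and $\ov u(t_j)\geq-X$. It also holds on
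$[s,t_{j+1}]$, because $\ov u$ is affine on $[s-\delta/4,t_{j+1}]$ and $\ov u(s-\delta/4)\leq X$ by \eqref{PX}.
So $E\leq e^{C/\delta}X$ on $[t_j,t_{j+1}]$, and \eqref{w3} follows.
\end{proof}

\begin{proof}[Proof of Lemma \ref{growth}]
The sequence $G_j$ is non-decreasing. Inserting \eqref{w1} and \eqref{w2} into \eqref{w3} gives
\begin{equation*}
G_{j+1}\leq e^{Cj^2}\left(G_j+n_{j+1}^2+n_j^{-1/3}G_{j+2}\right).
\end{equation*}
In terms of $\gamma_j=G_j/n_j^3$ this reads
\begin{equation*}
\gamma_{j+1}\leq e^{Cj^2}\left(\Big(\frac{n_j}{n_{j+1}}\Big)^3\gamma_j+\frac1{n_{j+1}}
+n_j^{-1/3}\Big(\frac{n_{j+2}}{n_{j+1}}\Big)^3\gamma_{j+2}\right).
\end{equation*}
By \eqref{nj} each of the three coefficients inside the parentheses is at most $e^{-j^3}$. As $j_0$ is large,
\begin{equation*}
\gamma_{j+1}\leq\tfrac14(\gamma_j+1+\gamma_{j+2})\qquad\text{for all}\ j\geq j_0.
\end{equation*}
Now $u$ is continuous across the circle $t=0$, so $\gamma^\ast=\sup_{j\geq j_0}\gamma_j$ is finite. It
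satisfies $\gamma^\ast\leq\max\{\gamma_{j_0},\frac14(2\gamma^\ast+1)\}$, whence
$\gamma^\ast\leq1+\gamma_{j_0}$. In other words,
\begin{equation}\label{Gj}
G_j\leq n_j^3\left(1+n_{j_0}^{-3}G_{j_0}\right).
\end{equation}
We use this with $j=j_0+1$ in \eqref{w2}. In view of \eqref{nj} we get
\begin{equation*}
P(t_{j_0})\leq C(a)+n_{j_0}^{-1/4}G_{j_0}\leq C(a)+\tfrac14G_{j_0},
\end{equation*}
which proves (a).

For (b), recall that $u$ is harmonic on $Z(-a,t_{j_0})$. Since $\ov u$ is affine there,
$|\ov u(t_{j_0})|\leq C(a)M$. Since $E$ is convex there, $E(-3a/4)\leq2M/a$ and
$G_{j_0}=\max\{E(-3a/4),E(t_{j_0})\}$. Part (a) now gives $G_{j_0}\leq C(a)(1+M)$, and (b) follows from
\eqref{Gj}.
\end{proof}

The bounds in Lemma \ref{growth} degenerate as $t\to0$. They do not prevent a large mass from gathering
near that circle and making $u$ very negative beyond it. The second property of the barrier deals with this
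possibility, and it is here that we use the steepness of the arcs in the $\theta$ direction.

\begin{lem}\label{uc}
Let $u_\nu$ be solutions of \eqref{eqbar}, and let $M$ and $N_\nu\to\infty$ be numbers such that
\begin{equation*}
\int_{Z(-a,-a/2)}|u_\nu|\leq M,\qquad\int_{Z(-a,a)}|u_\nu|\leq N_\nu.
\end{equation*}
If $u_\nu/N_\nu\to U$ in $L^1_{\rm loc}(Z(-a,a))$, then $U=0$ almost everywhere.
\end{lem}
\begin{proof}
By Lemma \ref{growth}(b), $U=0$ on $Z(-a,0)$. On $Z(0,a)$ the function $U$ is harmonic, so it is enough to
show that it vanishes on some disc there. In this proof constants may depend on $a$ and $M$. We take $\nu$
large and omit it from the notation.

Let $J$ be the largest index with $n_J\leq N^{3/4}$. Then $J\to\infty$ as $\nu\to\infty$, and
\begin{equation}\label{JN}
\ln N\geq e^{\sqrt J},\qquad n_j^2\geq N^{3/2}\quad\text{for}\ j>J.
\end{equation}
Put $\delta=\delta_J$, $\tau=t_J+\delta/2$ and $r=a/2$. We work in the disc $B_{2r}$ centered at
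$(0,0)$, where $|\theta|<1$. In this disc the dots lie in $\theta<0$ and the arcs lie in $\theta>0$.
Consider the open set
\begin{equation*}
D=B_{r/2}\cap\Big(\{t<\tau,\ \theta<0\}\cup\{|t-\tau|<\delta/4\}\cup\{t>\tau,\ \theta>0\}\Big).
\end{equation*}
It consists of two opposite quadrants joined by a strip on which $\kappa=0$. We claim that
\begin{equation}\label{massD}
\mu(D)\leq N^{4/5}.
\end{equation}

The first quadrant meets only dots of walls with $j\leq J$. Lemma \ref{growth}(b) and \eqref{nj} give
$G_{j+1}\leq Cn_j^4$, so $\sigma_j\leq Cn_j$ by \eqref{w1}. The mass of this quadrant is thus at most
$CJN^{3/4}$.

The second quadrant meets only arcs of walls with $j>J$. For $0<\theta<1$ we compute from \eqref{kappaj}
\begin{equation*}
\theta\,\pa_\theta\kappa_j=n_j^2\,\frac{\theta\cos\theta}{2(\sin\theta)^{3/2}}\,\kappa_j\geq\frac14n_j^2\kappa_j.
\end{equation*}
Let $\psi(t)$ be $0$ for $t\leq\tau$, $1$ for $t\geq\tau+\delta/4$, and affine in between. Let $\varphi\geq0$
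be a fixed cut-off function supported in $B_r$ and equal to $1$ on $B_{r/2}$. The field
$Y=\theta^+\psi\varphi\,\pa_\theta$ has ${\rm Lip}(Y)\leq CJ^2$. It satisfies $Y\cdot\nabla\kappa\geq0$
everywhere, and $Y\cdot\nabla\kappa\geq\frac14N^{3/2}\kappa$ on the second quadrant of $D$. By Lemma
\ref{poho}(a) the mass of that quadrant is at most $CJ^2N^2/N^{3/2}$. Since $J\leq(\ln\ln N)^2$ by
\eqref{JN}, the claim \eqref{massD} follows.

Let $p$ be the logarithmic potential of the restriction of $\mu$ to $D$, so that $h=u-p$ is harmonic in $D$.
Then
\begin{equation}\label{ph}
\|p\|_{L^1(B_r)}\leq CN^{4/5},\qquad\|h\|_{L^1(D)}\leq CN.
\end{equation}
We now propagate the smallness of $h$ from the first quadrant to the second. For $|s|\leq r/8$ put
\begin{equation*}
\zeta(s)=(\tau+s,s),\qquad\rho(s)=\max\{|s|,\delta/8\},\qquad b(s)=\|h\|_{L^2(B(\zeta(s),\rho(s)/8))}.
\end{equation*}
The disc $B(\zeta(s),\rho(s))$ is contained in $D$. Indeed it lies in $B_{r/2}$ once $|\tau|\leq r/8$, it lies
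in one of the quadrants if $|s|\geq\delta/8$, and it lies in the strip otherwise. By \eqref{ph} and the mean
value property,
\begin{equation*}
\|h\|_{L^2(B(\zeta(s),\rho(s)/2))}\leq\frac{CN}{\rho(s)}\leq A,\qquad\text{where}\ A=J^3N.
\end{equation*}
The disc $B(\zeta(-r/8),r/16)$ lies in $Z(-3a/4,-r/16)$, where the integral of $|u|$ is at most $C$ by Lemma
\ref{growth}(b). Together with \eqref{ph} this gives $b(-r/8)\leq CN^{4/5}$, so that
\begin{equation}\label{start}
b(-r/8)/A\leq N^{-1/5}.
\end{equation}

The squared $L^2$ norm of a harmonic function on a disc is a power series in the radius with non-negative
coefficients. The Cauchy--Schwarz inequality therefore gives the three circles inequality
$\|h\|_{L^2(B_{2\varrho})}^2\leq\|h\|_{L^2(B_\varrho)}\|h\|_{L^2(B_{4\varrho})}$ for concentric discs. If
$|s'-s|\leq\rho(s)/20$, then $B(\zeta(s'),\rho(s')/8)\subset B(\zeta(s),\rho(s)/4)$, and hence
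\begin{equation*}
b(s')/A\leq(b(s)/A)^{1/2}.
\end{equation*}
One goes from $s=-r/8$ to $s=r/8$ in at most $C\ln(1/\delta)\leq C\ln J$ such steps. From \eqref{start} and
\eqref{JN} we conclude that
\begin{equation*}
\frac{b(r/8)}N\leq J^3\exp\left(-\tfrac15J^{-C}\ln N\right)\leq J^3\exp\left(-\tfrac15J^{-C}e^{\sqrt J}\right)
\longrightarrow0.
\end{equation*}
Since $\tau\to0$, the disc $B(\zeta(r/8),r/64)$ eventually contains the fixed disc with center $(r/8,r/8)$ and
radius $r/100$. Both $h/N$ and $p/N$ tend to zero in $L^1$ on the latter, so $U$ vanishes there.
\end{proof}

\section{Functions that are not Conformal Curvatures}

We now place a bump between two barriers. Lemma \ref{uc} will be applied to the inner barrier and Lemma
\ref{growth} to the outer one.

\subsection{Barriers along an Exhaustion}\label{exh}

Let $(\Sigma,g_0)$ be an open surface. The Laplacian of an open surface maps $C^\infty(\Sigma)$ onto itself
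\cite{Ma}, so there is a flat metric pointwise conformal to $g_0$. We may therefore assume $K_0=0$.

Let $K_\ast\geq0$ be a smooth function whose support lies in a compact set $\Gamma\subset\Sigma$. Exhaust
$\Sigma$ by connected, relatively compact, smoothly bounded open sets $\Om_m$, $m\geq1$, with
$\Gamma\subset\Om_1$ and $\ov{\Om_m}\subset\Om_{m+1}$. A thin annulus around a boundary circle is conformal
to a flat cylinder. We move the boundary to the middle circle of that cylinder, and then shrink the cylinder. In
this way each component of each $\pa\Om_m$ acquires a \emph{collar} $Z(-a,a)$, where $a\leq1$ depends on the
component, with the following properties. The set $\Om_m$ meets the collar in $Z(-a,0)$. The metric is
$g_0=\omega\,(dt^2+d\theta^2)$, with $\omega$ smooth and positive up to the boundary of the collar. The closed
collars are pairwise disjoint and do not meet $\Gamma$.

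Let $\Om_m'$ be obtained from $\Om_m$ by removing the part $t\geq-a/2$ of each collar of $\pa\Om_m$. It is
connected, and $\Om_{m+1}'$ contains $\ov{\Om_m}$ together with the closed collars of $\pa\Om_m$. Choose a
closed coordinate disc $D_m\subset\Om_{m+1}'\setminus\ov{\Om_m}$ away from all closed collars, and a smooth
function $b_m\geq0$, not identically zero, supported in $D_m$.

Define $K_{\rm bar}=\kappa/\omega$ on each collar, $\kappa$ being the barrier for the corresponding value
of $a$, and $K_{\rm bar}=0$ elsewhere. For any sequence of numbers $\lb_m\geq0$ the function
\begin{equation}\label{Kdef}
K=K_\ast+K_{\rm bar}+\sum_{m\geq1}\lb_mb_m
\end{equation}
is smooth and non-negative. On each collar, equation \eqref{curv} for this $K$ is exactly \eqref{eqbar}.

\begin{lem}\label{step-surface}
For each $m\geq1$ and $M>0$ there is a number $F(m,M)$, independent of the sequence $(\lb_i)$, with the
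following property. If $u$ solves \eqref{curv} on $\Sigma$ with $K$ given by \eqref{Kdef}, and
$\int_{\Om_m'}|u|\leq M$, then
\begin{equation*}
\int_{\Om_{m+1}'}|u|\leq F(m,M)\qquad\text{and}\qquad\lb_m\leq F(m,M).
\end{equation*}
\end{lem}
\begin{proof}
Suppose that the first bound fails. Then there are solutions $u_\nu$, possibly for different sequences
$(\lb_i)$, with $\int_{\Om_m'}|u_\nu|\leq M$ and $N_\nu=\int_{\Om_{m+1}'}|u_\nu|\to\infty$. Lemma
\ref{growth}(b), applied on the finitely many collars of $\pa\Om_{m+1}$, shows that $u_\nu/N_\nu$ is bounded in
$L^1_{\rm loc}(\Om_{m+1})$. A subsequence converges in $L^1_{\rm loc}(\Om_{m+1})$ to a superharmonic function
$U$. Since $\Om_{m+1}'$ is relatively compact in $\Om_{m+1}$,
\begin{equation}\label{norm1}
\int_{\Om_{m+1}'}|U|=1.
\end{equation}

Clearly $U=0$ on $\Om_m'$. By Lemma \ref{uc}, used with a constant multiple of $N_\nu$, we also have $U=0$
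on the collars of $\pa\Om_m$. On $W=\Om_{m+1}'\setminus(\ov{\Om_m}\cup D_m)$ the function $K$ vanishes, so $U$
is harmonic. As $\Om_{m+1}'\setminus D_m$ is connected, every component of $W$ meets a collar of $\pa\Om_m$.
Hence $U=0$ on $W$. The restriction of $U$ to $\Om_{m+1}'$ is thus supported in $D_m$. The non-negative
measure $-\Delta U$ then has total mass zero, so $U$ is harmonic in $\Om_{m+1}'$ and vanishes identically
there. This contradicts \eqref{norm1}.

We have shown that $\int_{\Om_{m+1}'}|u|\leq C(m,M)$. Testing the equation against a cut-off function we get
$\int_{D_m}Ke^{2u}\leq C(m,M)$. Let $B\subset D_m$ be a fixed disc, of area $|B|$, on which $b_m\geq c>0$. By
Jensen's inequality,
\begin{equation*}
\int_{D_m}Ke^{2u}\geq c\,\lb_m|B|\exp\left(-\frac2{|B|}\int_B|u|\right),
\end{equation*}
and this bounds $\lb_m$.
\end{proof}

\subsection{Barriers Far Apart}

To control the growth of $K$ on the plane we need a version of Lemma \ref{step-surface} in which the distance
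between the barriers is allowed to vary. Let $\kappa$ be the barrier for $a=1$, and let
$t_\ast=t_{j_0}\in(-\frac12,0)$. For $T\geq10$, $\lb\geq0$ and $0<w<\frac12$ consider
\begin{equation}\label{kT}
k(\zeta)=\kappa(t,\theta)+\lb\,\beta\left(\frac{|\zeta-(T-2,0)|}w\right)+\kappa(t-T,\theta).
\end{equation}

\begin{lem}\label{step-plane}
There is a choice of $w$ for which the following holds. For each $M>0$ there is a number $F(M)>0$, independent of
$T$ and $\lb$, such that if $u$ solves \eqref{eqk} on $Z(-1,T+1)$ with $k$ given by \eqref{kT}, and
$\int_{Z(-1,-1/2)}|u|\leq M$, then
\begin{equation*}
\int_{Z(T-1,T-1/2)}|u|\leq F(M)\,T\qquad\text{and}\qquad\lb\leq e^{F(M)T}.
\end{equation*}
\end{lem}
\begin{proof}
Let $N=\int_{Z(-1,3)}|u|$, let $Q$ be the maximum of $E$ on $I=[1,T+t_\ast]$, and let $\sigma$ be the mass of
the bump. Lemma \ref{poho}(b) on the disc $B((T-2,0),1)$ gives
\begin{equation}\label{sigma}
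\sigma\leq4\pi+CwQ.
\end{equation}
The function $u$ is harmonic on $Z(0,T-3)$. By convexity $E(1)$ and $E(2)$ are at most $N/2$, so $|\ov u(1)|$
and $|\ov u\,'(1)|$ are at most $N$. On $I$ the slope of $\ov u$ changes only at the bump, and in total by
$\sigma$. Therefore $|\ov u|\leq NT+3\sigma$ on $I$. We use the convexity of $E-\ov u$, and then Lemma
\ref{growth}(a) for the second barrier, to obtain
\begin{equation*}
Q\leq\max\{E(1),E(T+t_\ast)\}+2\max_I|\ov u|\leq C+N+\tfrac12Q+3(NT+3\sigma).
\end{equation*}
In view of \eqref{sigma} we can fix $w$ so small that this implies
\begin{equation}\label{QN}
Q\leq C(1+NT).
\end{equation}

We claim that $N\leq C(M)$. Since $E$ is convex on $[1,T-3]$, for $1\leq t\leq4$ we have
\begin{equation*}
E(t)\leq E(1)+\frac{3Q}{T-4}\leq C(1+N).
\end{equation*}
If the claim were false, there would be solutions $u_\nu$, for some parameters $T_\nu$ and $\lb_\nu$, with
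$N_\nu\to\infty$ and with $u_\nu/N_\nu$ bounded in $L^1(Z(-1,4))$. A subsequence would converge in
$L^1_{\rm loc}(Z(-1,4))$ to a function $U$ with $\int_{Z(-1/2,3)}|U|=1$. But $U$ vanishes on $Z(-1,1)$ by
Lemma \ref{uc} and is harmonic on $Z(0,4)$, so $U=0$. This contradiction proves the claim.

Now \eqref{QN} gives $Q\leq C(M)T$, which contains the first assertion. If $\lb>0$, Lemma \ref{poho}(c)
with $s=w/2$ and $\rho=1$ gives
\begin{equation*}
-\frac{2Q}\pi\leq\frac12\ln\frac{4\sigma}{\pi w^2\lb}.
\end{equation*}
With \eqref{sigma} this yields $\lb\leq C(1+Q)e^{CQ}$, and the second assertion follows.
\end{proof}

\subsection{Non-existence of Solutions}

By elliptic regularity a $C^2$ solution of \eqref{curv} with smooth $K$ is smooth, so the preceding lemmas
apply to all classical solutions.

\begin{thm}\label{thm-surface}
Let $(\Sigma,g_0)$ be any open surface. There is a smooth function $K\geq0$ on $\Sigma$ which is not the
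Gaussian curvature of any metric pointwise conformal to $g_0$. Moreover, $K$ can be chosen to agree with any
given smooth non-negative function on any given compact set.
\end{thm}
\begin{proof}
Let $K_\ast$ be the given function multiplied by a non-negative cut-off which equals $1$ on the given compact set,
and let $\Gamma$ be the support of the cut-off. We use the construction of subsection \ref{exh}, and only have to
choose the numbers $\lb_m$ in \eqref{Kdef}.

Fix $m$. Applying Lemma \ref{step-surface} successively with the indices $1,\dots,m-1$, we find a number $M_m$,
independent of $(\lb_i)$, such that every solution with $\int_{\Om_1'}|u|\leq m$ satisfies
$\int_{\Om_m'}|u|\leq M_m$. Set
\begin{equation*}
\lb_m=F(m,M_m)+1.
\end{equation*}
Suppose that $u$ solves \eqref{curv} for the resulting $K$. Then $\int_{\Om_1'}|u|\leq m$ for some $m$. For
this $m$ Lemma \ref{step-surface} gives $\lb_m\leq F(m,M_m)$, contrary to our choice.
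\end{proof}

\begin{thm}\label{thm-plane}
Let $\Psi:[0,\infty)\to[1,\infty)$ satisfy $\Psi(r)/r^n\to\infty$ as $r\to\infty$, for every $n$. There is a
smooth function $K$ on $\R^2$ with $0\leq K(x)\leq\Psi(|x|)$ for which equation \eqref{plane} has no
solution.
\end{thm}
\begin{proof}
In the coordinates $x=e^t(\cos\theta,\sin\theta)$ equation \eqref{plane} becomes \eqref{eqk} with
$k=|x|^2K$. With $\kappa$ and $w$ as in Lemma \ref{step-plane} we take
\begin{equation*}
k(\zeta)=\sum_{m\geq1}\kappa(t-T_m,\theta)+\sum_{m\geq1}\lb_m\,\beta\left(\frac{|\zeta-(T_{m+1}-2,0)|}w\right),
\end{equation*}
where $T_1=3$ and $T_{m+1}\geq T_m+10$. On $Z(T_m-1,T_{m+1}+1)$ this is a translate of \eqref{kT} with
$T=T_{m+1}-T_m$. The function $K=|x|^{-2}k$ vanishes near the origin, so it extends smoothly to $\R^2$.

We choose the parameters inductively. Suppose $T_1,\dots,T_m$ are fixed. By $m-1$ applications of Lemma
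\ref{step-plane} there is a number $M_m$, depending only on $m$ and $T_1,\dots,T_m$, such that every solution
with $\int_{Z(T_1-1,T_1-1/2)}|u|\leq m$ satisfies $\int_{Z(T_m-1,T_m-1/2)}|u|\leq M_m$. Let $F_m=F(M_m)$. Choose
$T_{m+1}\geq T_m+10$ so large that $\Psi(r)\geq r^{F_m}$ for $r\geq e^{T_{m+1}-3}$, and set
\begin{equation*}
\lb_m=2e^{F_m(T_{m+1}-T_m)}.
\end{equation*}

On the barriers $K\leq1$. On the $m$-th bump we have $|x|\geq e^{T_{m+1}-3}\geq e^{T_{m+1}-T_m}$, and so
$K\leq2|x|^{F_m-2}\leq\Psi(|x|)$. Finally, a solution of \eqref{plane} would satisfy
$\int_{Z(T_1-1,T_1-1/2)}|u|\leq m$ for some $m$. Lemma \ref{step-plane} would then give
$\lb_m\leq e^{F_m(T_{m+1}-T_m)}$, which is false.
\end{proof}

\begin{rem}
By the last assertion of Theorem \ref{thm-surface}, the functions for which \eqref{curv} is unsolvable are dense
among the smooth non-negative functions, in the topology of smooth convergence on compact sets. They also admit
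no distributional solution with $u$ and $Ke^{2u}$ locally integrable. Indeed, by a theorem of Brezis and Merle
\cite{BM} every power of $e^{|u|}$ is locally integrable when $u$ and $\Delta u$ are, and so such a solution
is smooth.
\end{rem}

\begin{rem}
Theorem \ref{thm-plane} allows, for instance, $K(x)\leq|x|^{\ln\ln|x|}$ near infinity. We have not decided
whether \eqref{plane} is solvable for every smooth $K\geq0$ of polynomial growth, since our proof gives no bound
on the exponents $F_m$. Notice also that our functions vanish on open sets, and that the proofs use the
harmonicity of $u$ there in an essential way.
\end{rem}

\begin{thebibliography}{KW2}

\bibitem[Ah]{Ah} L. V. Ahlfors, \emph{An extension of Schwarz's lemma}, Trans. Amer. Math. Soc. 43 (1938),
359--364.

\bibitem[Av]{Av} P. Aviles, \emph{Conformal complete metrics with prescribed non-negative Gaussian curvature in
$\R^2$}, Invent. Math. 83 (1986), 519--544.

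\bibitem[BM]{BM} H. Brezis and F. Merle, \emph{Uniform estimates and blow-up behavior for solutions of
$-\Delta u=V(x)e^u$ in two dimensions}, Comm. Partial Differential Equations 16 (1991), 1223--1253.

\bibitem[CK]{CK} S. Chanillo and M. K.-H. Kiessling, \emph{Surfaces with prescribed Gauss curvature}, Duke Math.
J. 105 (2000), 309--353; arXiv:math/9906114.

\bibitem[CL1]{CL1} K.-S. Cheng and C.-S. Lin, \emph{On the conformal Gaussian curvature equation in $\R^2$},
J. Differential Equations 146 (1998), 226--250.

\bibitem[CL2]{CL2} K.-S. Cheng and C.-S. Lin, \emph{Compactness of conformal metrics with positive Gaussian
curvature in $\R^2$}, Ann. Scuola Norm. Sup. Pisa Cl. Sci. 26 (1998), 31--45.

\bibitem[CN]{CN} K.-S. Cheng and W.-M. Ni, \emph{On the structure of the conformal Gaussian curvature equation on
$\R^2$}, Duke Math. J. 62 (1991), 721--737.

\bibitem[Ho]{Ho} L. H\"ormander, \emph{The Analysis of Linear Partial Differential Operators I}, Springer, 1983.

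\bibitem[HT]{HT} D. Hulin and M. Troyanov, \emph{Prescribing curvature on open surfaces}, Math. Ann. 293 (1992),
277--315.

\bibitem[JX]{JX} L. P. Jorge and F. Xavier, \emph{A complete minimal surface in $\R^3$ between two parallel
planes}, Ann. of Math. 112 (1980), 203--206.

\bibitem[KW1]{KW1} J. L. Kazdan and F. W. Warner, \emph{Curvature functions for compact 2-manifolds}, Ann. of
Math. 99 (1974), 14--47.

\bibitem[KW2]{KW2} J. L. Kazdan and F. W. Warner, \emph{Curvature functions for open 2-manifolds}, Ann. of Math.
99 (1974), 203--219.

\bibitem[KR]{KR} D. Kraus and O. Roth, \emph{Critical points, the Gauss curvature equation and Blaschke
products}, arXiv:1109.4711.

\bibitem[Ma]{Ma} B. Malgrange, \emph{Existence et approximation des solutions des \'equations aux d\'eriv\'ees
partielles et des \'equations de convolution}, Ann. Inst. Fourier 6 (1956), 271--355.

\bibitem[Mc]{Mc} R. C. McOwen, \emph{Conformal metrics in $\R^2$ with prescribed Gaussian curvature and positive
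total curvature}, Indiana Univ. Math. J. 34 (1985), 97--104.

\bibitem[Ni]{Ni} W.-M. Ni, \emph{On the elliptic equation $\Delta u+K(x)e^{2u}=0$ and conformal metrics with
prescribed Gaussian curvatures}, Invent. Math. 66 (1982), 343--352.

\bibitem[Os]{Os} R. Osserman, \emph{On the inequality $\Delta u\geq f(u)$}, Pacific J. Math. 7 (1957),
1641--1647.

\bibitem[Po]{Po} S. I. Pohozaev, \emph{Eigenfunctions of the equation $\Delta u+\lambda f(u)=0$}, Soviet Math.
Dokl. 6 (1965), 1408--1411.

\bibitem[Sa]{Sa} D. H. Sattinger, \emph{Conformal metrics in $\R^2$ with prescribed curvature}, Indiana Univ.
Math. J. 22 (1972), 1--4.

\bibitem[Sc]{Sc} S. Schochet, \emph{The weak vorticity formulation of the 2-D Euler equations and
concentration-cancellation}, Comm. Partial Differential Equations 20 (1995), 1077--1104.

\bibitem[Wu]{Wu} S. Wu, \emph{Prescribing Gaussian curvature on $\R^2$}, Proc. Amer. Math. Soc. 125 (1997),
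3119--3123.

\end{thebibliography}

\end{document}
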